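# Color exchange in incoherent J/Ψ production in ultraperipheral collisions: an exact cross section and optimal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the incoherent diffractive J/Ψ cross section on a nucleus at finite $N_c$, at all momentum transfers and for arbitrary color fields inside the nucleons. It is the Glauber-type dipole result plus a non-negative color exchange term. We prove that the $t$-integral of this term never exceeds $2(1-1/A)/(N_c^2-1)$ times the coherent cross section. The constant is optimal. It does not depend on the dipole model, the rapidity, or the choice of nodeless wave function. For a smooth nucleus and a dipole cross section proportional to $r^2$, the term is at most $1/8$ of the coherent cross section, and the coherent rapidity dependence bounds it from below.

## I. Introduction

At small $x$ the gluon field of a heavy nucleus is so strong that a projectile scatters from it many times. The color glass condensate (CGC) resums these scatterings into Wilson lines. Diffractive J/Ψ photoproduction in ultraperipheral collisions probes the Wilson lines directly. The coherent cross section measures the mean of the amplitude over target configurations, and the incoherent one measures its variance [1].

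Lappi and Mäntysaari [2] predicted both cross sections for the LHC with two dipole models and two meson wave functions. They found a stable rapidity dependence but a strongly model dependent normalization. Their incoherent formula, taken from Ref. [3], fails at small $|t|$. It also treats the nuclear $S$-matrix as a product of numbers, one for each nucleon. Later work added multiple quasielastic scattering [4] and nucleon substructure [5] within this product form, which we call the Glauber form.

In QCD the factors are matrices. A dipole can become an octet on one nucleon and return to a singlet on another. The nucleus then breaks up, although no net color is exchanged. This $1/N_c^2$ effect [6] has been calculated for Gaussian fields [7,8] and combined with hot spots in the dilute limit [9]. It is also contained in numerical CGC calculations [10]. A recent study [11] evaluates its ratio to coherent diffraction numerically and points out the prefactor $2/(N_c^2-1)$ of the dilute limit. Each of these calculations uses a specific model of the fields.

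Here we show that the dilute Gaussian factor is an upper bound to all orders in multiple scattering, for non-Gaussian fields, and for projectiles with any number of gluons. We know of no earlier bound of this kind. In Sec. II we obtain the exact dipole correlator. In Sec. III we derive the cross section and prove the bound. Section IV gives a lower bound and compares with Ref. [2] and with data, and Sec. V concludes.

## II. Dipole cross sections

A quark at $\mathbf x$ and an antiquark at $\mathbf y$ scatter with
$$
S=\frac1{N_c}\,\mathrm{tr}\,V_{\mathbf x}V_{\mathbf y}^\dagger ,\qquad V=v_A\cdots v_2v_1 , \tag{1}
$$
where $v_k$ is the Wilson line through the $k$th nucleon along the path and $A\ge2$. We write $\mathbb E$ for the target average and $N_g=N_c^2-1$. We assume:

(i) The fields $v_1,\dots,v_A$ are statistically independent.

(ii) The distribution of each is invariant under $v_k\to g\,v_k\,g^\dagger$ for constant $g\in SU(N_c)$.

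Assumption (i) is the independent nucleon approximation of Ref. [2], and we relax it in Sec. III. Assumption (ii) expresses that a nucleon is a color singlet. The randomness of $v_k$ includes the position of the nucleon, its hot spots and its color charges. The fields need not be weak or Gaussian.

It is useful to allow any set of partons at fixed transverse positions in a normalized singlet state $c$. Nucleon $k$ acts on their color space by a unitary matrix $U_k$. Let $P$ project on singlets and let $Q=1-P$. We compare
$$
S=\langle c|U_A\cdots U_1|c\rangle\quad\text{with}\quad S_0=\langle c|U_AP\,U_{A-1}P\cdots P\,U_1|c\rangle . \tag{2}
$$
For a dipole, $S_0=\prod_k s_k$ with $s_k(\mathbf x,\mathbf y)=\mathrm{tr}\,v_{k\mathbf x}v_{k\mathbf y}^\dagger/N_c$. This is the Glauber form. The models of Ref. [2] correspond to $s_k=1-T_p(\mathbf b-\mathbf b_k)\mathcal N(r)$.

For dipoles and identically distributed nucleons, the second moment of $S$ has a closed form. The dipole color space consists of $N_c\times N_c$ matrices $X$, with $UX=v_{\mathbf x}Xv_{\mathbf y}^\dagger$ and $c=1/\sqrt{N_c}$. Let primes refer to a second dipole, and let a bar denote the average over one nucleon.

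By (ii), the map $\rho\mapsto\overline{U\rho\,U'^\dagger}$ commutes with color rotations. It therefore preserves the span of $P$ and $Q/N_g$, as in the singlet–octet equations of Ref. [12]. Its matrix in this basis follows from four traces:
$$
\begin{aligned}
m&\equiv\overline{\mathrm{Tr}\,PUPU'^\dagger}=\overline{s(\mathbf x,\mathbf y)\,s^*(\mathbf x',\mathbf y')},\\
q&\equiv\overline{\mathrm{Tr}\,UPU'^\dagger}=\overline{\mathrm{tr}\,v_{\mathbf x}v^\dagger_{\mathbf y}v_{\mathbf y'}v^\dagger_{\mathbf x'}}/N_c,\\
\tilde q&\equiv\overline{\mathrm{Tr}\,PUU'^\dagger}=\overline{\mathrm{tr}\,v^\dagger_{\mathbf y}v_{\mathbf x}v^\dagger_{\mathbf x'}v_{\mathbf y'}}/N_c,\\
\ell&\equiv\overline{\mathrm{Tr}\,UU'^\dagger}=N_c^2\,\overline{s(\mathbf x,\mathbf x')\,s(\mathbf y',\mathbf y)} .
\end{aligned}\tag{3}
$$
Labeling the rows and columns by 1 and 8, the matrix is
$$
M=\begin{pmatrix}m&(\tilde q-m)/N_g\\ q-m&(\ell-q-\tilde q+m)/N_g\end{pmatrix}. \tag{4}
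$$
Applying the map once for each nucleon gives
$$
\mathbb E\,SS'^*=(M^A)_{11}=\frac{(m-\lambda_-)\lambda_+^A-(m-\lambda_+)\lambda_-^A}{\lambda_+-\lambda_-}, \tag{5}
$$
where $\lambda_\pm$ are the eigenvalues of $M$. Similarly $\mathbb E S=\bar s^{\,A}$ and $\mathbb E\,S_0S_0'^*=m^A$.

## III. Diffractive cross section in ultraperipheral collisions

The production amplitude is [13]
$$
\mathcal A(\boldsymbol\Delta)=2\int d^2\mathbf b\,e^{-i\mathbf b\cdot\boldsymbol\Delta}\,\mathcal T(\mathbf b),\qquad \mathcal T=\int d\mu\,(1-S), \tag{6}
$$
with $d\mu=d^2\mathbf r\,\frac{dz}{4\pi}\Psi_V^*\Psi$, $\mathbf x=\mathbf b+(1-z)\mathbf r$ and $\mathbf y=\mathbf b-z\mathbf r$. We assume that $d\mu\ge0$. This holds for both J/Ψ wave functions of Ref. [2]. We omit the real part and skewedness corrections, which there form a common factor of the two cross sections.

The coherent and incoherent spectra $d\sigma/dt$ are $|\mathbb E\mathcal A|^2/16\pi$ and $\mathrm{Var}\,\mathcal A/16\pi$. By Parseval's theorem,
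$$
\sigma_{\rm coh}=\int d^2\mathbf b\,|\mathbb E\mathcal T|^2,\qquad \sigma_{\rm inc}=\int d^2\mathbf b\;\mathrm{Var}\,\mathcal T . \tag{7}
$$
Equation (5) gives the incoherent spectrum at every $t=-\boldsymbol\Delta^2$:
$$
\frac{d\sigma_{\rm inc}}{dt}=\frac1{4\pi}\int d^2\mathbf b\,d^2\mathbf b'\,e^{-i(\mathbf b-\mathbf b')\cdot\boldsymbol\Delta}\int d\mu\,d\mu'\,\Big[(M^A)_{11}-(\bar s\,\bar s'^*)^A\Big]. \tag{8}
$$
Let $\mathcal A_0$ and $\mathcal T_0$ be the amplitudes built from $S_0$, and let $\sigma_{\rm Gl}$ be their incoherent cross section. For dipoles it is Eq. (8) with $(M^A)_{11}$ replaced by $m^A$. The formula of Ref. [2] is its single scattering approximation at large $|t|$.

**Main result.** Under (i) and (ii), for any non-negative mixture $d\mu$ of singlet parton states, the coherent cross section equals its Glauber value and
$$
\frac{d\sigma_{\rm inc}}{dt}=\frac{d\sigma_{\rm Gl}}{dt}+\frac{d\sigma_{\rm col}}{dt},\qquad \frac{d\sigma_{\rm col}}{dt}\equiv\frac{\mathbb E|\mathcal A-\mathcal A_0|^2}{16\pi}\ge0 . \tag{9}
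$$
The color exchange term obeys
$$
\boxed{\;\sigma_{\rm col}\le\frac{2}{N_c^2-1}\Big(1-\frac1A\Big)\,\sigma_{\rm coh}\;} \tag{10}
$$
and the constant cannot be lowered for any $A$, $N_c$ or wave function.

*Orthogonal decomposition.* Fix one parton state. Define $u_k=U_k\cdots U_1c$, and define $w_k$ by $w_A=c$ and $w_{k-1}=PU_k^\dagger w_k$. The numbers $W_k=\langle w_k|u_k\rangle$ run from $W_1=S_0$ to $W_A=S$, with increments
$$
X_k=W_k-W_{k-1}=\langle QU_k^\dagger w_k|u_{k-1}\rangle ,\qquad k=2,\dots,A. \tag{11}
$$
Rotate nucleons $1,\dots,k-1$ by a common $g$, represented on the color space by $\mathcal R(g)$. By (i) and (ii) this does not change the ensemble. It sends $u_{k-1}$ to $\mathcal R(g)u_{k-1}$. It leaves every $W_j$ with $j<k$ unchanged, because $\mathcal R(g)$ is absorbed by $P$ on the left and by $c$ on the right.

The Haar average of $\mathcal R(g)$ is $P$, and $QP=0$. Hence $\mathbb EX_k=0$ and $\mathbb E\,X_kW_j'^*=0$ for $j<k$, where $W'_j$ may belong to any other parton state. It follows that $\mathbb EW_k=\mathbb ES$ for all $k$, and that $S-S_0$ is uncorrelated with every $S_0'$. This proves Eq. (9) and the statement about coherent production. It also gives $\mathbb E|S-S_0|^2=\sum_k\mathbb E|X_k|^2$.

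*Size of one increment.* Put $\alpha_k=\mathbb E\|Pu_k\|^2$ and $\beta_k=\mathbb E\|w_k\|^2$. The positive operator
$$
\rho_k=\mathbb E\,|Qu_k\rangle\langle Qu_k|
$$
has trace $1-\alpha_k$ and commutes with color rotations. Each of its eigenspaces with nonzero eigenvalue is therefore a representation containing no singlet.

Such a representation has dimension at least $N_g$. Indeed, the center of $SU(N_c)$ acts on the color space as a scalar, which equals 1 because a singlet exists. The weights of any nontrivial irreducible component then include zero and all $N_c^2-N_c$ roots. Unless the component is the adjoint, the Weyl orbit of its highest weight adds at least $N_c$ more.

Consequently $\|\rho_k\|\le(1-\alpha_k)/N_g$. The vector $QU_k^\dagger w_k$ depends only on nucleons $k,\dots,A$, so it is independent of $u_{k-1}$. By unitarity its mean squared norm is $\beta_k-\beta_{k-1}$. Thus
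$$
\mathbb E|X_k|^2\le\frac1{N_g}(1-\alpha_{k-1})(\beta_k-\beta_{k-1}). \tag{12}
$$

*Sum of the increments.* Let $\zeta=|\mathbb ES|$, and first suppose $\zeta>0$. Since $W_k=\langle w_k|Pu_k\rangle$, the Cauchy–Schwarz inequality gives $\alpha_k\beta_k\ge\zeta^2$. Now set $\beta_0=\zeta^2$, which adds a vanishing $k=1$ term to the sum below, and recall that $\beta_A=1$. Then
$$
\begin{aligned}
N_g\,\mathbb E|S-S_0|^2&\le\sum_{k=1}^A\Big(1-\frac{\zeta^2}{\beta_{k-1}}\Big)(\beta_k-\beta_{k-1})\\
&=1-\zeta^2-\zeta^2\sum_{k=1}^A\Big(\frac{\beta_k}{\beta_{k-1}}-1\Big)\\
&\le1+(A-1)\zeta^2-A\zeta^{2-2/A}\equiv\Phi(\zeta).
\end{aligned}\tag{13}
$$
The last step is the arithmetic–geometric mean inequality for $A$ ratios whose product is $\zeta^{-2}$. For $\zeta=0$, Eq. (12) directly gives the bound $1=\Phi(0)$.

We have $\Phi(1)=\Phi'(1)=0$, and for $0<\zeta\le1$
$$
\Phi''=2(A-1)\big[1-(1-2/A)\zeta^{-2/A}\big]\le4(1-1/A).
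$$
Therefore
$$
\mathbb E|S-S_0|^2\le\kappa\,(1-|\mathbb ES|)^2,\qquad \kappa=\frac{2(1-1/A)}{N_g}. \tag{14}
$$

*Integration over the wave function.* Minkowski's inequality and $d\mu\ge0$ give
$$
\big(\mathbb E|\mathcal T-\mathcal T_0|^2\big)^{1/2}\le\sqrt\kappa\int d\mu\,(1-|\mathbb ES|)\le\sqrt\kappa\;\mathrm{Re}\,\mathbb E\mathcal T .
$$
Squaring and integrating over $\mathbf b$ proves Eq. (10).

*Optimality.* Take $v_k(\mathbf x)=\exp[i\epsilon f(\mathbf x)\xi_k^at^a]$, where $f$ is smooth with compact support and the $\xi_k$ are independent standard Gaussian vectors. At order $\epsilon^2$,
$$
\mathcal T=J(\mathbf b)\Big|\sum_k\xi_k\Big|^2,\qquad \mathcal T_0=J(\mathbf b)\sum_k|\xi_k|^2,
$$
with $J=\epsilon^2\int d\mu\,[f(\mathbf x)-f(\mathbf y)]^2/4N_c$. Hence $\mathbb E\mathcal T=AN_gJ$ and $\mathbb E|\mathcal T-\mathcal T_0|^2=2A(A-1)N_gJ^2$. So $\sigma_{\rm col}/\sigma_{\rm coh}\to\kappa$ as $\epsilon\to0$, for any wave function. This completes the proof.

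The result extends in three directions.

*Correlated nucleons.* Suppose that (i) and (ii) hold only at fixed values of some color-blind variables $\omega$. These can be nucleon positions drawn from any nuclear wave function, with deformation or short range correlations. Apply Eqs. (9) and (10) at fixed $\omega$, and use $|\mathbb E[\mathcal T_0|\omega]|^2\le\mathbb E[|\mathcal T_0|^2|\omega]$. Averaging over $\omega$ gives
$$
\sigma_{\rm Gl}\le\sigma_{\rm inc}\le\sigma_{\rm Gl}+\frac2{N_g}(\sigma_{\rm coh}+\sigma_{\rm Gl}). \tag{15}
$$

*Gaussian fields.* In the McLerran–Venugopalan (MV) model [14], replace the nucleons by $L$ thin slices. Then $U_k=e^{i\Lambda_k}$, where $\Lambda_k$ is linear in the color generators and Gaussian with variance $O(1/L)$. A color generator has no matrix elements between singlets, so $\|PU_kP-P\|\le\|\Lambda_k\|^2/2$. Resampling one slice thus changes $S_0$ by $O(1/L^2)$ in mean square, and the Efron–Stein inequality [15] gives $\mathrm{Var}\,S_0=O(1/L)$.

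As $L\to\infty$, Eq. (14) therefore bounds the whole variance of $S$, and
$$
\sigma_{\rm inc}\le\frac2{N_c^2-1}\,\sigma_{\rm coh}\qquad\text{(MV model, fixed geometry).} \tag{16}
$$
This holds for every density profile, saturation scale and infrared regulator. If the geometry also fluctuates, Eq. (15) applies, with $\sigma_{\rm Gl}$ the variance of the color-averaged amplitude.

*Small-$x$ evolution.* At leading logarithmic accuracy, the amplitude and its conjugate evolve independently across a rapidity gap. The evolved amplitude is the expectation value of the eikonal $S$-matrix in a normalized singlet state dressed with gluons [16]. This $S$-matrix is diagonal in parton number and positions. The amplitude thus keeps the form (6), with $d\mu$ multiplied by the probabilities of the Fock components. Equations (10), (15) and (16) hold for a gap of any width, provided their assumptions hold for the target at the edge of the gap.

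Finally, the ultraperipheral rapidity distribution is a sum of two photonuclear cross sections weighted by positive photon fluxes [2]. For $N_c=3$, Eq. (10) therefore gives, at every rapidity,
$$
\frac{d\sigma_{\rm Gl}}{dy}\le\frac{d\sigma_{\rm inc}}{dy}\le\frac{d\sigma_{\rm Gl}}{dy}+\frac14\frac{d\sigma_{\rm coh}}{dy}. \tag{17}
$$

## IV. Results and discussion

To see how large the color term actually is, consider a large smooth nucleus made of weak nucleons. Write $v=e^{i\chi^at^a}$. To second order in $\chi$,
$$
1-s=\frac{(\chi_{\mathbf x}-\chi_{\mathbf y})^2}{4N_c},\qquad q-m=\tilde q-m=\frac{\overline{(\chi_{\mathbf x}-\chi_{\mathbf y})\cdot(\chi_{\mathbf x'}-\chi_{\mathbf y'})}}{2N_c}.
$$
Let $A\to\infty$ at fixed $D(r)=A(1-\bar s)=n(\mathbf b)\,\sigma_{\rm dip}(r)/2$. The thickness $n=AT_A$ is treated as constant over the range of the fields. Then $M^A\to e^{-H}$, where
$$
H=\begin{pmatrix}a&-K/N_g\\-K&h\end{pmatrix},\qquad
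\begin{aligned}
a&=D+D',\\
K&=D_{\mathbf{xy}'}+D_{\mathbf{yx}'}-D_{\mathbf{xx}'}-D_{\mathbf{yy}'},\\
h&=\big[N_c^2(D_{\mathbf{xx}'}+D_{\mathbf{yy}'})-a+2K\big]/N_g .
\end{aligned}\tag{18}
$$
This is the known Gaussian correlator [7]. What follows are new bounds on it.

We have $\sigma_{\rm col}=\int d^2\mathbf b\,d\mu\,d\mu'\,C$ with $C=(e^{-H})_{11}-e^{-a}$, where both dipoles are at the same $\mathbf b$. Separating the first exit from the singlet state and the last return to it gives
$$
C=\frac{K^2}{N_g}R,\qquad R=\int_0^1du\,(1-u)\,e^{-a(1-u)}\,(e^{-uH})_{88}. \tag{19}
$$
Let $\theta$ be the angle between the dipoles. For $\sigma_{\rm dip}\propto r^2$ and any $z,z'$, we have $K=2\sqrt{DD'}\cos\theta$. The angular average is then $\langle K^2\rangle_\theta=2DD'$.

*Upper bound.* The quantity $N_g(e^{-uH})_{88}$ equals $\mathbb E\,\mathrm{Tr}\,QUQU'^\dagger$ for a fraction $u$ of the medium. Hence $R$ is a positive semidefinite kernel in the two dipoles, and $|R(\mathbf r,\mathbf r')|^2\le R(\mathbf r,\mathbf r)R(\mathbf r',\mathbf r')$. Identical dipoles have $K=2D$. Using Eq. (14) in the last step,
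$$
\langle C\rangle_\theta\le\tfrac12\sqrt{C(\mathbf r,\mathbf r)\,C(\mathbf r',\mathbf r')}\le\frac{(1-e^{-D})(1-e^{-D'})}{N_g}. \tag{20}
$$

*Lower bound.* The off-diagonal entries of $H$ have a non-negative product, so $(e^{-uH})_{88}\ge e^{-uh}$. Jensen's inequality for the density $2(1-u)$, whose mean is $1/3$, gives
$$
C\ge\frac{K^2}{2N_g}\,e^{-(2a+h)/3}.
$$
Since $K^2$ is even under $\mathbf r'\to-\mathbf r'$, convexity lets us replace $h$ inside the angular average by its even part,
$$
\bar h=\frac{N_c^2(wD+w'D')-a}{N_g},\qquad w=z^2+(1-z)^2\le1 .
$$
As $\bar h\le a$, we obtain $\langle C\rangle_\theta\ge De^{-D}D'e^{-D'}/N_g$.

Thus, for $\sigma_{\rm dip}\propto r^2$, at any opacity and for any non-negative overlap,
$$
\frac1{N_g}\int d^2\mathbf b\,F^2\le\sigma_{\rm col}\le\frac{\sigma_{\rm coh}}{N_g},\qquad F(\mathbf b)=\int d\mu\,De^{-D}. \tag{21}
$$
The two sides coincide in the dilute limit.

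Neither bound depends critically on the quadratic form. For a nonrelativistic meson, $z=z'=1/2$, we have $K=2(D_+-D_-)$ with $D_\pm=D(|\mathbf r\pm\mathbf r'|/2)$. This kernel is positive semidefinite, even in $\theta$, and odd under $\theta\to\theta+\pi$. Its harmonics therefore obey $K_0=0$ and $K_l=K_{-l}$. At $r=r'$ they are non-negative and sum to $2D$, so each is at most $D$. It follows that
$$
\langle K^2\rangle_\theta\le\sum_lK_l(r,r)K_l(r',r')\le2DD',
$$
and the upper bound in Eq. (21) holds for any dipole cross section.

For the lower bound at $z=1/2$, take $D=\phi(r^2)\propto r^{2\gamma}$ with $1/2\le\gamma\le1$. Concavity and subadditivity of $\phi$ give $D_++D_-\le2^{1-2\gamma}a\le a$, so again $\bar h\le a$. Convexity of $\phi'$ gives $|K|\ge2|\mathbf r\cdot\mathbf r'|\,\phi'\big((r^2+r'^2)/4\big)$. The lower bound on $\langle C\rangle_\theta$ then only acquires the factor
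$$
\gamma^2\big[4rr'/(r^2+r'^2)\big]^{2(1-\gamma)} .
$$
For $\gamma=3/4$ this is 0.80 at $r'=r$ and 0.62 at $r'=3r$.

We can now compare with Ref. [2]. Integrating its incoherent formula over all $t$, and dropping a denominator equal to $1+O(1/A)$, gives
$$
\sigma_{\rm inc}^{\rm LM}=\int d^2\mathbf b\,\frac{F^2}{4\pi B_p\,n(\mathbf b)}, \tag{22}
$$
with the same $F$ as in Eq. (21). At each impact parameter, the omitted term is thus at least $4\pi B_pn/N_g$ times the retained one, whatever the wave function. This ratio grows like $A^{1/3}$. At the center of lead, $n\approx2.2\ \mathrm{fm}^{-2}$, and $B_p=4\ \mathrm{GeV}^{-2}$ gives about $0.54$. The comparison uses the smooth limit with $\sigma_{\rm dip}\propto r^2$, so for real lead it is an estimate.

The rapidity dependence, which Ref. [2] found to be the reliable observable, controls the normalization of this term. Let $\sigma_{\rm dip}\propto r^2e^{\lambda Y}$ with $Y=\ln(1/x_{\mathbb P})$. The forward proton cross section then has logarithmic slope $\delta_p=2\lambda$, and $\partial_Y\mathbb E\mathcal T=\lambda F$. By the Cauchy–Schwarz inequality,
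$$
\frac{d\sigma_{\rm coh}}{dY}=\delta_p\int d^2\mathbf b\,F\,\mathbb E\mathcal T\le\delta_p\Big(\sigma_{\rm coh}\int d^2\mathbf b\,F^2\Big)^{1/2}.
$$
With $\delta_A=d\ln\sigma_{\rm coh}/dY$ and $N_c=3$, Eq. (21) becomes
$$
\frac18\Big(\frac{\delta_A}{\delta_p}\Big)^2\le\frac{\sigma_{\rm col}}{\sigma_{\rm coh}}\le\frac18 . \tag{23}
$$
Neither the wave function nor the normalization of the dipole cross section appears.

The general bounds can be applied directly to data. At midrapidity and 2.76 TeV, ALICE [17] measured $d\sigma/dy=2.38^{+0.34}_{-0.24}$ mb for coherent production and $0.98^{+0.19}_{-0.17}$ mb for incoherent production. At the central values, Eq. (17) allows at most 0.60 mb of color exchange. At least 0.38 mb must then come from the Glauber term.

For the proton, H1 [18] finds a dissociative to elastic ratio of about 0.8 at $W=90$ GeV. Equation (16) caps this ratio at $1/4$ for every MV target with fixed geometry. With fluctuating geometry, Eq. (15) requires
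$$
\sigma_{\rm Gl}\ge\frac{4\sigma_{\rm inc}-\sigma_{\rm coh}}{5}\approx0.44\,\sigma_{\rm coh}.
$$
The need for fluctuations beyond color charges was inferred from specific models in Ref. [5]. Here it follows for the entire MV class and every non-negative overlap.

These results have three limitations:

- The Glauber term still depends on the nucleon model.
- The lower bounds require the smooth limit and the stated dipole cross sections, and they refer to the integral over all $t$.
- We prove no bound for the variance in a JIMWLK-evolved target ensemble, as computed in Refs. [10,11]. Such evolution need not preserve assumption (i), and that variance also counts gluon emission into the evolved rapidity interval.

## V. Conclusions

We have obtained the incoherent J/Ψ cross section at all $t$ and finite $N_c$ for independent nucleons with arbitrary color fields, Eq. (8). It exceeds the Glauber dipole result by a color exchange term. For $N_c=3$ this term is less than a quarter of the coherent cross section at every rapidity, and the constant in Eq. (10) is optimal. The bound survives small-$x$ evolution across the gap and extends to correlated nucleons in the form (15).

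For a smooth nucleus with a quadratic dipole cross section, the term lies between $(\delta_A/\delta_p)^2/8$ and $1/8$ of the coherent cross section. Near the center of lead it is then a sizable addition to the prediction of Ref. [2]. Glauber-type analyses should account for it before attributing the remaining incoherent yield to nucleon substructure.

## References

[1] M. L. Good and W. D. Walker, Phys. Rev. **120**, 1857 (1960); H. I. Miettinen and J. Pumplin, Phys. Rev. D **18**, 1696 (1978).

[2] T. Lappi and H. Mäntysaari, Phys. Rev. C **87**, 032201 (2013), arXiv:1301.4095.

[3] T. Lappi and H. Mäntysaari, Phys. Rev. C **83**, 065202 (2011), arXiv:1011.1988.

[4] A. Łuszczak and W. Schäfer, arXiv:1712.04502.

[5] H. Mäntysaari and B. Schenke, Phys. Rev. Lett. **117**, 052301 (2016); Phys. Lett. B **772**, 832 (2017).

[6] A. Kovner and U. A. Wiedemann, arXiv:hep-ph/0106240.

[7] F. Dominguez, C. Marquet and B. Wu, arXiv:0812.3878.

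[8] C. Marquet and H. Weigert, arXiv:1003.0813.

[9] S. Demirci, T. Lappi and S. Schlichting, arXiv:2206.05207.

[10] H. Mäntysaari, F. Salazar and B. Schenke, arXiv:2312.04194; H. Mäntysaari, H. Roch, B. Schenke, C. Shen and W. Zhao, arXiv:2606.20362.

[11] T. Lappi and D. N. Triantafyllopoulos, arXiv:2604.26123.

[12] B. Z. Kopeliovich, A. V. Tarasov and J. Hüfner, Nucl. Phys. A **696**, 669 (2001).

[13] H. Kowalski, L. Motyka and G. Watt, Phys. Rev. D **74**, 074016 (2006).

[14] L. McLerran and R. Venugopalan, Phys. Rev. D **49**, 2233 (1994).

[15] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981); J. M. Steele, Ann. Statist. **14**, 753 (1986).

[16] M. Hentschinski, H. Weigert and A. Schäfer, arXiv:hep-ph/0509272; A. Kovner, M. Lublinsky and H. Weigert, arXiv:hep-ph/0608258.

[17] ALICE Collaboration, Eur. Phys. J. C **73**, 2617 (2013), arXiv:1305.1467.

[18] H1 Collaboration, Eur. Phys. J. C **73**, 2466 (2013), arXiv:1304.5162.
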